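**SHARP LIMIT ON THE BAND BENDING IN POROUS SILICON AND THE SHIFT OF ITS PHOTOELECTRON SPECTRUM**

Claude

*Autonomous unpublished manuscript*

> The Schottky barrier inside a porous semiconductor is bounded in terms of its charge density and its confinement energy, for a skeleton of any shape and any distribution of adsorbed charge. The best constant $C$ in the bound is reduced exactly to a one-dimensional problem, which gives $1.915<C<1.918$. The previous limits were 1.64 and 2.35. For lightly doped porous Si with a midgap Fermi level the barrier is a few meV at most. Under these conditions the 0.25 eV shift of the photoelectron spectrum reported after oxygen adsorption is not a change of the barrier inside the crystallites, and such a barrier cannot explain the degradation of the photoluminescence.

The visible luminescence of porous Si is commonly attributed to quantum confinement [1], but it also depends strongly on the state of the pore walls [2]. Aprelev, Lisachenko, Laiho, Pavlov and Pavlova [3] followed oxygen adsorption on this material by photoemission at $h\nu=8.43$ eV. The main valence band moved rigidly by 0.25 eV toward the Fermi level $E_F$. They identified the shift with a change of the band bending $V_S$, and proposed two causes for the loss of red luminescence: (i) this barrier and (ii) dangling bonds. The identification is valid for a thick crystal, whose neutral interior keeps its energy relative to $E_F$. A porous skeleton need not have such an interior, and its shape is unknown. A limit on $V_S$ that does not depend on the shape is therefore needed.

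The present paper derives this limit with the best possible constant. The flattening of bands in small semiconductors is well known [4]. It has been calculated for particular shapes, including spheres [5], columns [6] and cylindrical pores in Si [7]. For arbitrary shapes the question leads to a problem of spectral geometry: the largest value $C$ of the product of the first Dirichlet eigenvalue and the maximum of the torsion function. In three dimensions a sphere gives $\pi^2/6=1.645$. Van den Berg and Carroll [8] proved $C\le 4+9\ln2$, and Vogt [9] obtained $C\le2.424$. The refinement by Bañuelos, Mariano and Wang [10], evaluated in three dimensions, gives about 2.35. The optimal value is posed as an open problem in [10,11], and we know of no later solution. Our work is theoretical, and all experimental numbers are taken from the literature.

The sample is described by a bounded region $\Omega$ filled with silicon of permittivity $\varepsilon=11.7\,\varepsilon_0$. It may be one crystallite or the whole porous layer. In the latter case the contact with the substrate counts as part of the boundary. The electrostatic energy $U$ of an electron obeys $\nabla^2U=e\rho/\varepsilon$ in $\Omega$, where the volume charge satisfies $|\rho|\le eN$. Surface states, adsorbed ions and everything outside $\Omega$ enter only through the boundary values of $U$, which are arbitrary.

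The parameters are defined as follows. Let $U_W$ be the harmonic function equal to $U$ on the boundary. Its value at $x$ is the wall energy averaged over the points at which a random walk from $x$ first meets the wall. The band bending is

$$V_S(x)=U_W(x)-U(x)=\frac e\varepsilon\int_\Omega G(x,y)\rho(y)\,dy, \tag{1}$$

where $G\ge0$ is the Dirichlet Green function. For equipotential walls this is the usual barrier between the point $x$ and the surface. The torsion function $w(x)=\int G(x,y)\,dy$ solves $-\nabla^2w=1$ and vanishes on the boundary. Let $\lambda$ be the lowest Dirichlet eigenvalue of $-\nabla^2$ in $\Omega$, and put

$$C=\sup_\Omega\,\bigl(\lambda\,\sup_x w(x)\bigr),$$

with the supremum over all bounded open sets in three dimensions. Then

$$|V_S(x)|\le V\equiv C\,\frac{e^2N}{\varepsilon\lambda}, \tag{2}$$

and no smaller constant is possible, as the case $\rho=eN$ shows.

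Call a function $v\ge0$ on $[0,\infty)$ *admissible* if it is convex and Lipschitz, $v(0)=1$, $v(\infty)=0$, and

$$\int_0^\infty v^2\,(f'^2-f^2)\,dr\ge0 \tag{3}$$

for every Lipschitz $f$ of bounded support with $f(0)=0$. The main result is

$$\boxed{\;C=\sup_{v\ \mathrm{admissible}}\int_0^\infty r\,v(r)\,dr,\qquad 1.915<C<1.918.\;} \tag{4}$$

The proof has four steps. Denote the supremum of the integral by $C_1$.

*(i) Every shape gives an admissible function.* Exhausting $\Omega$ from inside, we may assume that its boundary is smooth. Rescale so that $\lambda=1$, and take any point of $\Omega$ as the origin. Extend $G(y)=G(0,y)$ by zero outside $\Omega$. Away from the origin it is nonnegative, Lipschitz and subharmonic. With $\langle\cdot\rangle$ the average over directions $\omega$, put

$$u(r,\omega)=4\pi r\,G(r\omega),\qquad v(r)=\langle u^2\rangle^{1/2}.$$

Near the origin $G-1/(4\pi r)$ is smooth. Hence $v(0)=1$, and $v$ is Lipschitz and of bounded support. By the Cauchy–Schwarz inequality,

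$$w(0)=\int_0^\infty r\langle u\rangle\,dr\le\int_0^\infty rv\,dr. \tag{5}$$

Convexity follows by Carleman's method of quadratic means [12]. Mollify $G$, which preserves its sign and its subharmonicity outside a small ball. Then $u_{rr}+r^{-2}\nabla_\omega^2u\ge0$. Multiplying by $u$ and averaging gives

$$\langle uu_{rr}\rangle\ge r^{-2}\langle|\nabla_\omega u|^2\rangle\ge0.$$

For $v_\eta=(\langle u^2\rangle+\eta^2)^{1/2}$ it follows that

$$v_\eta v_\eta''=\langle uu_{rr}\rangle+\langle u_r^2\rangle-\langle uu_r\rangle^2/v_\eta^2\ge0.$$

Letting $\eta$ and the mollification radius tend to zero shows that $v$ is convex.

To obtain (3), first let $f$ vanish near $r=0$. The function $Gf(|y|)$ vanishes on the boundary, so

$$\int G^2f^2\le\int|\nabla(Gf)|^2=\int G^2f'^2+\int\nabla G\cdot\nabla(Gf^2).$$

The last integral is zero because $G$ is harmonic in $\Omega\setminus\{0\}$. Averaging over directions gives (3). A general $f$ with $f(0)=0$ is a limit of such functions with uniformly bounded slopes. Thus $v$ is admissible, and (5) gives $C\le C_1$.

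*(ii) Every admissible function is approached by actual shapes.* We use the density theorem for relaxed Dirichlet problems [13,14]. Let $\mu\ge0$ be a finite measure on a ball which vanishes on sets of zero capacity. Let $\lambda_\mu$ and $w_\mu$ be the lowest eigenvalue and the torsion function of $-\nabla^2+\mu$ in that ball, with Dirichlet conditions. The theorem gives open subsets $\Omega_n$ of the ball with $\lambda(\Omega_n)\to\lambda_\mu$ and $w_n\to w_\mu$ in $L^2$. Consequently $C\ge\lambda_\mu\|w_\mu\|_\infty$. Physically, $\mu$ represents very fine pores [15]. The same device was used in [11] for the infimum of $\lambda\sup w$.

Given an admissible $v$, choose $L$ with $v(L)>0$. In the ball of radius $L$ take the radial potential $\mu=v''/v$. It is a finite superposition of uniform measures on spheres, so it vanishes on sets of zero capacity. For a smooth test function $\chi$, write $r\chi=vf$ along each ray. Integration by parts and (3) give

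$$\int(\chi_r^2+\mu\chi^2)\,r^2dr=\int\bigl[(vf)'^2+vv''f^2\bigr]dr=\int v^2f'^2dr\ge\int\chi^2r^2dr.$$

The angular derivatives add a nonnegative term, so $\lambda_\mu\ge1$.

Next, $Y=rw_\mu$ solves $-Y''+\mu Y=r$ with $Y(0)=Y(L)=0$. Put $\xi(r)=\int_0^r v^{-2}$. The function $z=v\,[1-\xi(r)/\xi(L)]$ solves $z''=\mu z$ with $z(0)=1$ and $z(L)=0$. Green's identity gives

$$w_\mu(0)=Y'(0)=\int_0^L rz\,dr,$$

and $w_\mu$ is continuous at the origin. As $L$ increases to the end of the support of $v$, finite or infinite, $\xi(L)\to\infty$. The integral then increases to $\int rv\,dr$. Hence $C\ge C_1$, which proves the equality in (4).

*(iii) Lower limit.* Set

$$R=\frac{3\pi}4,\qquad \ell_R=\frac4{4+5\pi}=0.202964,\qquad s=\frac53\ell_R=0.338273,$$

and $\ell(r)=1-sr$, so that $\ell(R)=\ell_R$. Define

$$v_0=\begin{cases}\ell(r),& r\le R,\\ \ell_R\,e^{-13(r-R)/12},& r>R,\end{cases}\qquad
g=\begin{cases}\sin r/\ell(r),& r\le R,\\ g(R)\,e^{2(r-R)/3},& r>R.\end{cases}$$

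The slope of $v_0$ increases at $R$ from $-\frac53\ell_R$ to $-\frac{13}{12}\ell_R$, so $v_0$ is convex. The derivative $g'$ is continuous at $R$, because $\cot R+s/\ell_R=\frac23$. On both intervals $(v_0^2g')'=-v_0^2g$. Since $g>0$ for $r>0$, integration by parts gives

$$\int v_0^2(f'^2-f^2)\,dr=\int v_0^2g^2\,[(f/g)']^2dr\ge0.$$

The boundary term at the origin vanishes because $f(0)=0$. Thus $v_0$ is admissible, and

$$C\ge\frac{R^2}6+\ell_R\Bigl(\frac{R^2}3+\frac{12R}{13}+\frac{144}{169}\Bigr)=0.92528+0.98997>1.915. \tag{6}$$

The corresponding body is a solid core of radius $R/\sqrt\lambda$ inside a finely porous medium.

*(iv) Upper limit.* Put

$$J=\frac{R^2(9+R)}{6(3+R)}=1.96177,\qquad W(r)=Jr-\frac{r^3}6.$$

Then $W_R\equiv W(R)=R^3/(3+R)=2.44218$ and $W'(R)=-W_R/3$. Let

$$\kappa=2\ell_RW_R=0.99135,\qquad P(r)=\ell W-\kappa\sin^2r.$$

These choices give $P(0)=0$, $P'(0)=J$ and $P(R)=P'(R)=0$.

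We first show that $P\ge0$ on $[0,R]$. Its derivatives are

$$P''=2sr^2-r-2sJ-2\kappa\cos2r,\qquad P'''=4sr-1+4\kappa\sin2r.$$

The function $P'''$ is concave on $[0,\pi/2]$ and convex on $[\pi/2,R]$. Its values at $0$, $\pi/2$ and $R$ are $-1$, $1.13$ and $-1.78$. It therefore changes sign exactly twice, and $P''$ successively falls, rises and falls. Since $P''(0)<0$ and $P''(R)=0.0725>0$, the function $P$ is first concave and then convex. On the convex part $P\ge0$, because $P(R)=P'(R)=0$. On the concave part $P\ge0$, because it is nonnegative at both ends.

By step (i) it is enough to treat admissible $v$ of bounded support. We may then take $f=g$ in (3), cutting $g$ off beyond that support, and obtain

$$\int_0^\infty rv\,dr\le\int_0^\infty\bigl[rv+\kappa v^2(g'^2-g^2)\bigr]dr. \tag{7}$$

For $r>R$ the integrand equals $rv-\frac59\kappa g^2v^2$, which is at most $9r^2/(20\kappa g^2)$. With $g(R)^2=1/(2\ell_R^2)$, this part of the integral is at most

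$$\frac{9\ell_R}{20W_R}\Bigl(\frac{3R^2}4+\frac{9R}8+\frac{27}{32}\Bigr)=0.28641. \tag{8}$$

For $r<R$ put $t=v/\ell$ and $\Phi=P/\ell^2=W/\ell-\kappa g^2$. We have

$$rv\le\tfrac12r\ell(1+t^2),\qquad r\ell=-[\ell^2(W/\ell)']',\qquad \ell^2(g'^2-g^2)=\tfrac12[\ell^2(g^2)']'.$$

So the integrand of (7) is at most $\frac12r\ell-\frac12t^2(\ell^2\Phi')'$. Convexity of $v$ gives $(\ell^2t')'=\ell v''\ge0$. Hence

$$[\ell^2(t^2)']'=2t\,\ell v''+2\ell^2t'^2$$

is a nonnegative measure. Integrate by parts twice, using $t(0)=1$, $\Phi'(0)=J$ and $\Phi(0)=\Phi(R)=\Phi'(R)=0$:

$$-\int_0^Rt^2(\ell^2\Phi')'\,dr=J-\int_0^R\Phi\,[\ell^2(t^2)']'\,dr\le J.$$

This part of (7) is therefore at most

$$\frac{R^2(1+2\ell_R)}{12}+\frac J2=0.65044+0.98088. \tag{9}$$

Adding (8) and (9) gives $C<1.918$ and completes the proof of (4).

The geometry can now be eliminated in favour of the band gap. We use the envelope-function approximation, with electron masses $m_l=0.916\,m_0$ and $m_t=0.19\,m_0$ and Luttinger parameter $\gamma_1=4.29$. Take the normalized Dirichlet ground state $\chi$ of $\Omega$ as the trial envelope for both carriers. Averaged over the three valley orientations, the electron kinetic energy is $\hbar^2\lambda(m_l^{-1}+2m_t^{-1})/6$. Averaged over the four components of the Luttinger Hamiltonian, the hole kinetic energy is $\hbar^2\lambda\gamma_1/2m_0$, since the other terms are traceless. The lowest level of each carrier cannot exceed the corresponding average. The potential energies $\pm\int U\chi^2$ cancel in the sum. The gap $E_g$ of the region thus satisfies

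$$E_g-E_g^0\le\frac{\hbar^2\lambda}{2m},\qquad \frac{m_0}m=\frac13\Bigl(\frac{m_0}{m_l}+\frac{2m_0}{m_t}\Bigr)+\gamma_1<8.2, \tag{10}$$

where $E_g^0=1.12$ eV is the bulk gap. This holds for every $U$. It also holds for walls of finite height, where $\chi$ remains an allowed trial function. Equations (2), (4) and (10) give

$$V\,(E_g-E_g^0)\le C\,\frac{\hbar^2e^2N}{2m\varepsilon}<0.93\ \mathrm{eV}^2\times\frac{N}{10^{21}\ \mathrm{cm}^{-3}}. \tag{11}$$

For isotropic masses and hard walls, (10) becomes an equality as $U$ tends to a constant. In that model the constant $C$ in (11) is again optimal.

For the samples of [3] we read the wafer specification as p-type, 5 Ω cm, which corresponds to less than $3\cdot10^{15}$ acceptors per cm³. An upward bending requires positive charge, so holes must be counted as well. As in [3,16], $E_F$ is taken to lie at midgap before the treatment. After the shift it is at least $E_g/2-0.25$ eV from both band edges. Each band holds $2\cdot10^{23}$ states per cm³, and each state holds a carrier with at most the Boltzmann probability at the edge. In equilibrium we may therefore take

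$$N=\Bigl[3\cdot10^{15}+2\cdot10^{23}\exp\Bigl(-\frac{E_g/2-0.25\ \mathrm{eV}}{k_BT}\Bigr)\Bigr]\ \mathrm{cm}^{-3}.$$

The resulting limits, rounded upward, are as follows.

| $E_g$ (eV) | $T$ (K) | $N$ (cm⁻³) | upper limit on $V$ |
|---|---|---|---|
| 2.2 | 300 | $3.1\cdot10^{15}$ | 2.7 μeV |
| 2.2 | 600 | $1.8\cdot10^{16}$ | 16 μeV |
| 1.7 | 300 | $3.1\cdot10^{15}$ | 5 μeV |
| 1.7 | 600 | $1.9\cdot10^{18}$ | 3.1 meV |
| 1.2 | 300 | $2.7\cdot10^{17}$ | 3.2 meV |

Here 2.2 eV is the smallest gap quoted in [3], and 1.7 eV is a red photon energy. The last row allows for a coarse skeleton, since $E_g$ in (10) is the smallest gap anywhere in $\Omega$.

A treatment changes $V_S$ by at most $2V$. In every row this is below the 10 meV accuracy of [3] and below 3% of the observed shift. At $E_g=2.2$ eV, a change of 0.25 eV would require $N>1.4\cdot10^{20}$ cm⁻³, or about two volume charges in every 3 nm crystallite.

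Discreteness of the dopants does not alter the conclusion. By the symmetry of $G$ in (1), $\int|V_S|\le(e/\varepsilon)\int w|\rho|$. Thus (2) bounds the volume average of $|V_S|$ even for point charges, with $eN$ the mean of $|\rho|$. The fraction of the volume in which $|V_S|>0.25$ eV is then at most $V/(0.25\ \mathrm{eV})$.

It follows that the interior of the skeleton moves together with its walls: $|\Delta U-\Delta U_W|\le2V$ at every point. For equipotential walls the balance of the work function $\varphi_T$ and its dipole component $\delta$ used in [3] should read

$$\Delta\varphi_T=\Delta\zeta+\Delta V_S+\Delta\delta,\qquad|\Delta V_S|\le2V, \tag{12}$$

where $\Delta\zeta$ is the displacement of the interior bands relative to $E_F$. The spectrum measures the sum $\Delta\zeta+\Delta V_S$, and (11) separates the two terms. If the shift is electrostatic, as assumed in [3], then $\Delta\zeta=0.25$ eV within the experimental accuracy. Values of $\Delta\delta$ obtained by subtracting the shift from $\Delta\varphi_T$ remain valid.

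The effect of the barrier on the luminescence is limited in the same way. In a quantum description, removing $V_S$ from the potential moves no level by more than $V$. In the diffusion description of [3], the decay rates are the minimax values of

$$\frac{\int_\Omega e^{-U/k_BT}\,(D|\nabla n|^2+n^2/\tau)+\oint S\,e^{-U/k_BT}n^2}{\int_\Omega e^{-U/k_BT}n^2}.$$

Here $D$ is the diffusion constant, $\tau$ the volume lifetime, $S$ the surface recombination velocity and $n$ a trial function. Replacing $U$ by $U_W$ multiplies the weight by a factor between $e^{-V/k_BT}$ and $e^{V/k_BT}$. Each rate therefore changes by a factor of at most $e^{2V/k_BT}$. This factor is about 1.0002 in the first row of the table and below 1.3 in all rows. A 0.25 eV barrier at 300 K would have a Boltzmann factor of $1.6\cdot10^4$.

Nor can uneven adsorption enclose an electron behind a higher barrier. The function $F=U+e^2Nw/\varepsilon$ is superharmonic. By the minimum principle, for every $\eta>0$ the component of $\{F<F(x)+\eta\}$ containing $x$ reaches the boundary. So from every point there is a path to the boundary on which $U<U(x)+V+\eta$. Of the two causes of degradation proposed in [3], the space-charge barrier inside the skeleton is thus excluded, while dangling bonds [17] remain possible.

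The limits of these conclusions should be stated. Equations (2) and (4) are exact, although we have no closed form for $C$. Equation (11) relies on the envelope-function approximation, which omits image-charge and chemical changes of the gap. Equation (10) can be avoided when a size is known. If all chords of $\Omega$ in one direction are shorter than $d$, then $\lambda\ge\pi^2/d^2$, and (2) gives $V<10$ meV for $d=100$ nm and $N=3.1\cdot10^{15}$ cm⁻³. Photogenerated carriers and charged deep centres in the volume must be added to $N$ if present. The bound does not restrict $U_W$, which contains the fields of individual ions, the potential drop across the whole layer and any photovoltage [18]. It also leaves unexplained the fine structure reported in [3].

In summary, the largest barrier that a porous semiconductor of unknown shape can sustain at given $N$ and $\lambda$ has been determined to within 0.2%. This bound separates the band bending from the displacement of the Fermi level in the photoelectron spectra of porous silicon.
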